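\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\normalfont\scshape Proof}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\iprod}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{Divergence free webs, residues,\\ and the potential of a heavenly PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}

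\begin{document}
\maketitle

\begin{abstract}
In 2022 Panasyuk and Szereszewski attached an integrable heavenly PDE to each
normal form of a cyclic Nijenhuis operator $N$ in 4D. They proved that a
divergence free Kronecker web realized by $N$ comes from a solution of this PDE
if $\Tr N$ is constant along the foliation at infinity. Their proof uses a
Koszul calculus of multivector fields and quotes the $dd_N$-lemma, an existence
theorem for an overdetermined system of PDEs. We give a short proof that quotes
neither. The trace condition follows from one identity of linear algebra, and
the differential of the potential is a contour integral of 1-forms obtained by
solving ODEs. The argument includes a proof of the $dd_N$-lemma, covers the
points where eigenvalues collide, and applies to webs of corank two in every
dimension.
\end{abstract}

\tableofcontents

\section*{Introduction}

In 1975 Pleba\'nski \cite{Ple} reduced the self-dual vacuum Einstein equations
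to a single ``heavenly'' PDE on one function, the potential. Mason and Newman
\cite{MN} later described the same metrics by two commuting divergence free
vector fields $X_1(\la),X_2(\la)$ of degree one in a parameter $\la$.
Konopelchenko, Schief and Szereszewski \cite{KSS} showed how to pass from such
fields to a solution of the general heavenly equation \cite{Sch}.

Panasyuk and Szereszewski \cite{PS} recognized this passage as the simplest
case of a construction based on an arbitrary Nijenhuis operator $N$. Put
$N_\la=N-\la\Id$, suppose that $X_i(\la)=N_\la X_i$, and let $\om$ be a volume
form preserved by these fields. The main theorem of \cite{PS}, on the existence
of the potential, consists of statements (A) and (B) below. Their construction
of integrable PDEs rests on statement (C).
\begin{itemize}
\item[(A)] \cite[Th.~3.4]{PS} The form $\be=\om(X_1,X_2,\cdot,\cdot)$ is
closed. It is $d_N$-closed exactly when $X_1\Tr N=X_2\Tr N=0$.
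\item[(B)] \cite[Cor.~3.5]{PS} If this trace condition holds and $N$ is cyclic,
then locally $\be=dd_N\Theta$, and $\om(X_1(\la),X_2(\la),\cdot,\cdot)$ is
proportional to $dd_{N_\la^{-1}}\Theta$.
\item[(C)] \cite[Th.~4.2, Lemma~4.3]{PS} For $\al_\la=d_{N_\la^{-1}}f$, the
heavenly equation $d\al_\la\wedge d\al_\la=0$ and the Hirota-type system
$\al_\la\wedge d\al_\la=0$ are independent of $\la$, and
$\ker d\al_\la=N_\la\ker dd_Nf$.
\end{itemize}

In \cite{PS} statement (A) is obtained by extending Koszul's formula for the
Schouten bracket to $d_N$. Statement (B) is deduced from the $dd_N$-lemma, which
is quoted from Turiel \cite{Tur97} and Bolsinov--Konyaev--Matveev \cite{BKM} and
contains the real difficulty. The proof in \cite[Sec.~3]{BKM} first solves
$dd_N\Theta=\be$ near generic points by means of normal forms of $N$. From this
it infers the compatibility conditions of the system, extends them to singular
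points by analyticity, and applies an existence theorem for compatible analytic
systems of PDEs.

In this paper we prove (A), (B) and (C), the $dd_N$-lemma included, from
textbook facts: holomorphic dependence of solutions of ODEs on parameters, the
implicit function theorem, the homotopy formula for differential forms, and
Cauchy's theorem. There are no multivector fields, normal forms or compatibility
conditions, and generic and singular points are treated alike.

The idea is the following. The form
$\rho_\la=\be(N_\la^{-1}\cdot,N_\la^{-1}\cdot)$ is closed. Since $N$ is cyclic,
$N_\la$ has corank at most one even when $\la$ is an eigenvalue. So, moving only
in directions from the image of $N_\la$, one can contract a neighbourhood of a
point into a line, where all 2-forms vanish. This contraction gives a primitive
$a_\la$ of $\rho_\la$ such that $a_\la\circ N_\la$ has no poles. The sum of the
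residues of $a_\la$ is $d\Theta$.

Several ingredients are borrowed. Lemma \ref{inter} is the standard fact that
$N$ is the anchor of a Lie algebroid with differential $d_N$, cf.\ \cite{KSM}.
Lemma \ref{contr} constructs, with a parameter, a Lie algebroid homotopy; for
this technique see \cite{CF}, \cite[Sec.~4.1]{LLSS}, \cite{JM}. Webs are
described through the resolvent of an operator in \cite[Prop.~1.2]{Tur10}, and
contour integrals in $\la$ are a familiar tool of twistor theory. For diagonal
$N$ with constant eigenvalues the potential was constructed directly in
\cite{KSS}; see \cite{PS26} for dimension five. Our contribution is to combine
the contraction with the residue calculation, and to shorten the proofs of (A)
and (C). We have not been able to consult the note \cite{Tur97}, so our
comparison of methods concerns \cite{PS} and \cite{BKM}.

Section \ref{s1} fixes the notation. Sections \ref{s2}, \ref{s3} and \ref{s4}
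prove (A), (B) and (C) respectively, in arbitrary dimension. As in \cite{PS},
everything is real analytic or holomorphic.

\section{Nijenhuis operators and the exterior derivative}\label{s1}

For a field of operators $A:TM\to TM$ and a $k$-form $\sigma$ put
\[
A^*\sigma=\sigma(A\,\cdot,\dots,A\,\cdot),\qquad
(i_A\sigma)(v_1,\dots,v_k)=\sum_j\sigma(v_1,\dots,Av_j,\dots,v_k);
\]
on functions $A^*f=f$ and $i_Af=0$. The operator $d_A=i_Ad-di_A$ is a derivation
of degree one that anticommutes with $d$. It is linear in $A$, and
$d_{\Id}=d$, $d_Af=A^*df$. On 1-forms the definition expands to
\begin{equation}\label{dA}
d_A\sigma(X,Y)=(AX)\,\sigma(Y)-(AY)\,\sigma(X)-\sigma([X,Y]_A),
\end{equation}
where $[X,Y]_A=[AX,Y]+[X,AY]-A[X,Y]$.

\begin{defi}
We call $N:TM\to TM$ a \emph{Nijenhuis operator} if $[NX,NY]=N[X,Y]_N$ for all
vector fields $X,Y$. It is \emph{cyclic} at $p$ if $T_pM$ is spanned by
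$v,Nv,N^2v,\dots$ for some vector $v$.
\end{defi}

Subtracting a constant multiple of $\Id$ from $N$ does not change
$[NX,NY]-N[X,Y]_N$. Hence $N_\la=N-\la\Id$ is a Nijenhuis operator whenever $N$
is.

\begin{lemm}\label{inter}
If $N$ is a Nijenhuis operator, then on forms of every degree
\[
N_\la^*\circ d=(d_N-\la d)\circ N_\la^* .
\]
\end{lemm}

\begin{proof}
With $A=N_\la$ the claim reads $A^*d=d_AA^*$. It is clear on functions. For a
1-form $\sigma$, formula \eqref{dA} and the Nijenhuis condition give
\[
d_AA^*\sigma(X,Y)=(AX)\,\sigma(AY)-(AY)\,\sigma(AX)-\sigma([AX,AY])
=d\sigma(AX,AY).
\]
The general case follows because $A^*$ preserves wedge products and $d,d_A$ are
derivations.
\end{proof}

In particular, let $f$ be a function and put
$\al_\la=d_{N_\la^{-1}}f$ wherever $N_\la$ is invertible. Then
\begin{equation}\label{alpha}
N_\la^*\al_\la=df,\qquad N_\la^*d\al_\la=(d_N-\la d)\,df=-dd_Nf .
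\end{equation}

\section{Divergence free webs and the trace condition}\label{s2}

\begin{defi}\label{web}
Let $N$ be a Nijenhuis operator. A \emph{Kronecker web of rank $n$ realized by
$N$} is a family $\{\F_\la\}_{\la\in\mathbb{P}^1}$ of $n$-dimensional foliations
such that $T\F_\la=N_\la T\F_\infty$ for finite $\la$, and $N_\la$ is injective
on $T\F_\infty$ (complexified in the real case) for all $\la\in\CC$. The web is
\emph{divergence free} with respect to a volume form $\om$ if $T\F_\infty$ has a
frame $X_1,\dots,X_n$ such that for each $\la$ the fields $X_i(\la)=N_\la X_i$
commute and preserve $\om$.
\end{defi}

In \cite{PS} our $N$ is denoted by $\widetilde N$. Given $X_1,\dots,X_n$ and
$\om$, define three forms of degree $\dim M-n$ by filling the first $n$
arguments of $\om$:
\begin{gather*}
\be=\om(X_1,\dots,X_n,\,\cdots),\qquad
\be'=\sum_i\om(X_1,\dots,NX_i,\dots,X_n,\,\cdots),\\
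\ga_\la=\om(X_1(\la),\dots,X_n(\la),\,\cdots)
=(-\la)^n\be+(-\la)^{n-1}\be'+\cdots .
\end{gather*}
A form of top degree satisfies $i_N\om=(\Tr N)\,\om$ and
$N_\la^*\om=(\det N_\la)\,\om$. Inserting $X_1,\dots,X_n$ into these two
identities, we get
\begin{equation}\label{linalg}
\be'+i_N\be=(\Tr N)\,\be,\qquad N_\la^*\ga_\la=(\det N_\la)\,\be .
\end{equation}

\begin{theo}\label{trace}
For a divergence free Kronecker web realized by $N$,
\[
d\be=0,\qquad d_N\be=-d(\Tr N)\wedge\be .
\]
In particular, $d_N\be=0$ if and only if $\Tr N$ is constant along $\F_\infty$.
\end{theo}

\begin{proof}
Suppose that a closed form is preserved by all the $X_i(\la)$. Its contraction
with one of them is closed, by Cartan's formula, and is again preserved by all
of them, since they commute. Starting from $\om$, we find $d\ga_\la=0$ for every
$\la$, so $d\be=d\be'=0$. By \eqref{linalg},
$d_N\be=-di_N\be=-d(\Tr N)\wedge\be$. Finally, $\be$ is the wedge product of a
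basis of the annihilator of $T\F_\infty$. Hence $d(\Tr N)\wedge\be=0$ exactly
when $d(\Tr N)$ lies in this annihilator.
\end{proof}

\section{Residues and existence of the potential}\label{s3}

In the next lemma $N$ is a holomorphic Nijenhuis operator near $0\in\CC^m$,
regarded as a matrix function. We write $D$ for the Jacobi matrix with respect
to $x$, $\partial_uN$ for the derivative of $N$ in the direction $u$, and a dot
for $\partial/\partial t$.

\begin{lemm}\label{contr}
Let $N_\mu(0)$ have rank $m-1$. Then there are a complex line $\ell\ni0$,
vectors $w$ and $h_t$, and matrices $G_t$, smooth in $t\in[0,1]$ and holomorphic
in $(x,\la)$ near $(0,\mu)$, with $w$ independent of $t$, such that
\begin{gather}
h_0=x,\qquad h_1\in\ell,\qquad h_t|_{x=0}=0,\label{h1}\\
\dot h_t=N_\la(h_t)\,w,\qquad Dh_t\,N_\la(x)=N_\la(h_t)\,G_t .\label{h2}
\end{gather}
\end{lemm}

\begin{proof}
Choose a hyperplane $W$ and a line $\ell$ with $\CC^m=N_\mu(0)W\oplus\ell$. For
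$w\in W$ solve $\dot h_t=N_\la(h_t)w$, $h_0=x$. If $w=0$ the solution is
constant, so it exists on $[0,1]$ for all $(x,\la,w)$ near $(0,\mu,0)$. At this
point $\partial h_1/\partial w=N_\mu(0)|_W$, which induces an isomorphism
$W\to\CC^m/\ell$. By the implicit function theorem the condition $h_1\in\ell$
determines a holomorphic $w=w(x,\la)$, and $w(0,\la)=0$ by uniqueness.
Substituting this $w$ into $h_t$ gives \eqref{h1} and the first equation of
\eqref{h2}.

Fix a vector $v$ and put $z=Dw\,N_\la(x)v$. Differentiating that equation in
$x$, we see that $J=Dh_t\,N_\la(x)v$ solves
\begin{equation}\label{var}
\dot J=(\partial_JN)w+N_\la z,\qquad J(0)=N_\la(x)v .
\end{equation}
Here and below $N$ and its derivatives are taken at $h_t$ unless an argument is
shown. Let $u(t)$ solve the linear ODE
\[
\dot u=(\partial_uN)w-(\partial_wN)u+z,\qquad u(0)=v .
\]
It is linear in $v$ and holomorphic in $(x,\la)$; write $u(t)=G_tv$. The
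Nijenhuis condition for $N_\la$, applied to constant vector fields, is the
pointwise identity
\[
(\partial_{N_\la u}N)w-(\partial_{N_\la w}N)u
=N_\la\big((\partial_uN)w-(\partial_wN)u\big).
\]
Therefore
\[
\frac{d}{dt}(N_\la u)=(\partial_{N_\la w}N)u+N_\la\dot u
=(\partial_{N_\la u}N)w+N_\la z .
\]
Thus $N_\la u$ also solves \eqref{var}, and $J=N_\la u$. This is the second
equation of \eqref{h2}.
\end{proof}

We now obtain the $dd_N$-lemma of \cite{Tur97}, \cite[Prop.~3.1]{BKM}.

\begin{theo}\label{ddN}
Let a Nijenhuis operator $N$ be cyclic at $p$, and let $\be$ be any 2-form with
$d\be=d_N\be=0$. Then $\be=dd_N\Theta$ for some function $\Theta$ near $p$.
\end{theo}

\begin{proof}
We work near $p=0\in\CC^m$. (Real analytic data are extended holomorphically,
and at the end $\Theta$ is replaced by the real part of its restriction to
$\mathbb{R}^m$.) The form
\begin{equation}\label{rho}
\rho_\la=(N_\la^{-1})^*\be=\la^{-2}\be+O(\la^{-3})\qquad(\la\to\infty)
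\end{equation}
is rational in $\la$, with poles only at the eigenvalues of $N(x)$. It is closed
wherever it is defined, since $N_\la^*d\rho_\la=(d_N-\la d)\be=0$ by
Lemma \ref{inter}.

Since $N(0)$ is cyclic, Lemma \ref{contr} applies to each of its eigenvalues
$\mu$. Surround these eigenvalues by small disjoint closed discs on which the
respective $w,h_t,G_t$ are defined. Let $\Gamma$ be the union of the positively
oriented boundary circles. Recall that $h_t|_{x=0}=0$. So for $x$ near $0$ and
all $t\in[0,1]$, $\la\in\Gamma$, the eigenvalues of $N(h_t)$, in particular
those of $N(x)$, lie in the open discs. For $\la\in\Gamma$ we may therefore
define the 1-form
\[
a_\la(v)=-\int_0^1\rho_\la|_{h_t}\big(\dot h_t,\,Dh_t\,v\big)\,dt .
\]
The homotopy formula gives $da_\la=h_0^*\rho_\la-h_1^*\rho_\la=\rho_\la$,
because $h_1$ takes values in a line. Moreover, by \eqref{h2},
\[
(N^*a_\la-\la a_\la)(v)=a_\la(N_\la v)=-\int_0^1\be|_{h_t}(w,\,G_tv)\,dt .
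\]
The right-hand side is holomorphic in $\la$ on each whole disc, so its integral
over $\Gamma$ is zero. Consequently
\[
\theta:=\frac1{2\pi i}\oint_\Gamma a_\la\,d\la\qquad\text{satisfies}\qquad
N^*\theta=\frac1{2\pi i}\oint_\Gamma\la\,a_\la\,d\la .
\]
Apply $d$ under the integral sign. As $\Gamma$ encloses all poles of $\rho_\la$,
the expansion \eqref{rho} gives
\[
d\theta=\frac1{2\pi i}\oint_\Gamma\rho_\la\,d\la=0,\qquad
dN^*\theta=\frac1{2\pi i}\oint_\Gamma\la\,\rho_\la\,d\la=\be .
\]
So $\theta=d\Theta$ near $0$, and $dd_N\Theta=dN^*\theta=\be$.
\end{proof}

The existence of the potential follows at once.

\begin{theo}\label{main}
Let a divergence free Kronecker web of rank $\dim M-2$ be realized by a
Nijenhuis operator $N$, and let $\be,\ga_\la$ be the 2-forms of
Section \ref{s2}. Assume that $N$ is cyclic at $p$ and that $\Tr N$ is constant
along $\F_\infty$. Then near $p$ there is a function $\Theta$ such that
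\[
\be=dd_N\Theta,\qquad
\ga_\la=-(\det N_\la)\;dd_{N_\la^{-1}}\Theta ,
\]
the second equality holding wherever $N_\la$ is invertible. In particular,
$\Theta$ solves the heavenly equation $dd_N\Theta\wedge dd_N\Theta=0$.
\end{theo}

\begin{proof}
Theorems \ref{trace} and \ref{ddN} give $\Theta$ with $\be=dd_N\Theta$. By
\eqref{linalg} and \eqref{alpha}, $N_\la^*$ sends both sides of the second
equality to $(\det N_\la)\,\be$. The form $\be$ is decomposable, so
$\be\wedge\be=0$.
\end{proof}

\begin{rema}
The last formula of \cite[Cor.~3.5]{PS} is printed with $N_\la$ in place of
$N_\la^{-1}$. This is a misprint, since $dd_{N_\la}\Theta=dd_N\Theta$ does not
depend on $\la$. The inverse is present in the introduction and in Lemma~4.3 of
that paper.
\end{rema}

\section{Heavenly PDEs, Hirota-type systems, and Mason--Newman vector
fields}\label{s4}

In this section $N$ is any Nijenhuis operator, cyclic or not, $f$ is a function,
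and $\al_\la=d_{N_\la^{-1}}f$, $B=dd_Nf$.

\begin{theo}\label{pde}
Fix any $\la$ such that $N_\la$ is invertible on a dense open set. Then
\[
d\al_\la\wedge d\al_\la=0\iff B\wedge B=0,\qquad
\al_\la\wedge d\al_\la=0\iff df\wedge B=0 ,
\]
and $\ker d\al_\la=N_\la\ker B$ on that set. Thus each of the two conditions on
$\al_\la$ holds for all such $\la$ as soon as it holds for one. The second
condition implies the first.
\end{theo}

\begin{proof}
On that set $N_\la^*$ is an automorphism of the algebra of forms. By
\eqref{alpha} it sends $\al_\la$ to $df$ and $d\al_\la$ to $-B$. This gives the
formula for the kernel and, by density, the equivalences. For the last
statement apply $d$ to $\al_\la\wedge d\al_\la=0$.
\end{proof}

\begin{exa}
In dimension four put
$B_{ij}=\partial_i(N^k_j\partial_kf)-\partial_j(N^k_i\partial_kf)$, with
summation over $k$. The heavenly equation $B\wedge B=0$ reads
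\[
B_{12}B_{34}-B_{13}B_{24}+B_{14}B_{23}=0 .
\]
For a solution with $B_{12}\ne0$, Theorem \ref{pde} shows that the fields
\[
N_\la\Big(\partial_a+\frac{B_{2a}\partial_1-B_{1a}\partial_2}{B_{12}}\Big),
\qquad a=3,4,
\]
span the kernel of the closed form $d\al_\la$. Their span is therefore
involutive, and they form a Lax pair. The heavenly equations listed in
\cite[Sec.~4]{PS} arise by substituting normal forms for $N$. For instance,
$N=\mathrm{diag}(\nu_1(x_1),\dots,\nu_4(x_4))$ gives
$B_{ij}=(\nu_j-\nu_i)\,\partial_i\partial_jf$. Distinct constants $\nu_i$ yield
the general heavenly equation, and $\nu_i=x_i$ yields the equation
$\mathbf{A_0}$ of that list.
\end{exa}

The same identities give the converse of Theorem \ref{main} in 4D. It applies in
particular to all operators with constant eigenvalues.

\begin{coro}\label{conv}
Let $\dim M=4$ and let $B$ have rank two. Assume that $K=\ker B$ satisfies
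$K\oplus NK=TM$ and that $\Tr N$ is constant along $K$. Then locally $K$ has a
frame $X_1,X_2$ such that the fields $X_i(\la)=N_\la X_i$ commute and preserve a
volume form independent of $\la$. That is, they are Mason--Newman vector fields.
\end{coro}

\begin{proof}
The distribution $N_\la K$ has rank two for every $\la$. Locally it is
involutive for large $\la$ by Theorem \ref{pde}, hence for all $\la$, since
involutivity is a polynomial condition on $\la$. Take independent first
integrals $x_1,x_2$ of $NK$ and the frame of $K$ with $X_ix_j=\delta_{ij}$. Then
$X_i(\la)x_j=-\la\delta_{ij}$. The commutator $[X_1(\la),X_2(\la)]$ lies in
$N_\la K$ and kills $x_1,x_2$. So it vanishes for $\la\ne0$, and then for all
$\la$.

For the volume form $\om=dx_1\wedge dx_2\wedge B$ we have $\be=B$.
Lemma \ref{inter} gives $d_Nd_Nf=N^*ddf=0$, so $di_NB=-d_NB=0$. By
\eqref{linalg} and the trace condition, $\be'$ is closed, as is $\be$. Hence
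$d\ga_\la$ does not depend on $\la$. On the other hand, Cartan's formula gives
\[
d\ga_\la=\big(\dv X_2(\la)\,X_1(\la)-\dv X_1(\la)\,X_2(\la)\big)\iprod\om .
\]
The coefficient of $\la^2$ shows that $\dv X_i=0$. The coefficient of $\la$ then
shows that $\dv NX_i=0$.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item Theorems \ref{trace} and \ref{main} with $\dim M=4$, $n=2$ are statements
(A) and (B), and Theorem \ref{pde} is statement (C). The extension of (A) to all
webs of corank two was conjectured in \cite[Rem.~3.6]{PS}. Theorem \ref{trace}
proves it for every corank.
\item The proof shows the role of each hypothesis. Theorem \ref{trace} does not
use the Nijenhuis condition. That condition makes $\rho_\la$ closed and $G_t$
holomorphic across the spectrum. Cyclicity is used only to make $\ell$
one-dimensional.
\item The contour $\Gamma$ is fixed by the spectrum of $N$ at a single point,
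and the eigenvalues may split or collide inside it in any way. This is why
singular points of $N$ need no separate argument.
\end{enumerate}

\end{document}
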